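\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{Random Periodic Solutions of SPDEs with Additive Noise:\\
Existence on an Interval and Non-existence in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Feng and Zhao asserts that a semilinear parabolic SPDE with additive noise has a random periodic solution if its linear part is hyperbolic and its nonlinearity is bounded with bounded derivative. In one space dimension we replace these hypotheses by a necessary and sufficient condition: for a locally Lipschitz nonlinearity $F(t,x,u)$, a random periodic solution exists if and only if some solution is bounded in probability. This covers all such $F$ of non-resonant linear growth, and space-time white noise. In every dimension $d\ge2$ we construct a scalar equation with additive noise, hyperbolic linear part and bounded Lipschitz $F(t,x,u)$ that has no random periodic solution with the period of its coefficients. So, when $F$ may depend on $x$, the assertion of Feng and Zhao holds exactly in dimension one.
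\end{abstract}

\section{Introduction}

A periodically forced parabolic equation with a hyperbolic linear part and a bounded nonlinearity has a periodic solution, by Schauder's theorem. If noise is added, the same theorem gives solutions on the whole time axis for almost every noise path. A random periodic solution is a choice of one such solution for each path, made measurably and compatibly with the shift of the noise. Ochs and Oseledets \cite{OO} showed that for abstract random dynamical systems such a choice may be impossible. This paper asks when it is possible for a scalar reaction-diffusion equation.

Random periodic solutions were introduced by Zhao and Zheng \cite{ZZ}. Feng, Zhao and Zhou \cite{FZZ} identified them, for SDEs, with solutions of forward-backward integral equations on the time axis. Feng and Zhao \cite{FZ} carried this approach to SPDEs with additive noise, and Feng, Wu and Zhao \cite{FWZ} to linear multiplicative noise. For dissipative equations one can use the comparison principle instead; see Chueshov \cite{Ch} and Wang \cite{Wa}.

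On a bounded domain $D\subset\R^d$ with smooth boundary, consider
\begin{equation}\label{spde}
du=\big(\cL u+F(t,x,u)\big)\,dt+\sum_{k\ge1}\sigma_k(t)\phi_k(x)\,dW^k(t),\qquad u|_{\partial D}=0,
\end{equation}
where $\cL u=\frac12\sum_{i,j}\partial_j(a_{ij}\partial_iu)+cu$. The $\phi_k$ are an orthonormal basis of $H=L^2(D)$ consisting of Dirichlet eigenfunctions of $\cL$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots$. The operator is \emph{hyperbolic} if no $\mu_k$ is zero. The $W^k$ are independent two-sided Brownian motions on their completed canonical space $(\Omega,\cF,P)$, with Wiener shift $\theta_t$. Three conditions are assumed throughout.

\medskip\noindent
{\bf Condition (L).} The coefficients are smooth on $\bar D$, and $(a_{ij})$ is symmetric and uniformly positive definite.

\smallskip\noindent
{\bf Condition (P).} $F$ and the $\sigma_k$ are Borel functions, $\tau$-periodic in $t$, and $F$ is continuous in $u$.

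\smallskip\noindent
{\bf Condition (W).} $\sup_t\sum_k(1+|\mu_k|)^{-\alpha}\sigma_k(t)^2<\infty$ for some $\alpha\in[0,1)$.

\medskip\noindent
Condition (W) allows trace class noise, and space-time white noise when $d=1$.

\begin{defi}
A random periodic solution is a measurable map $Y:\R\times\Omega\to H$ such that, almost surely, $Y(\cdot,\omega)$ solves \eqref{spde} on $\R$ and $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$ for all $t$. It need not be adapted.
\end{defi}

Theorem 2.4 of \cite{FZ} asserts existence when $\cL$ is hyperbolic, $F=F(t,u)$ is continuous with $F$ and $\partial_uF$ bounded, and $(\sigma_k)$ is $\frac12$-H\"older with values in $\ell^2$. We do not use that theorem, because its proof contains a smallness assumption. With $\beta=\min_k|\mu_k|$, Lemma 2.2 of \cite{FZ} bounds squared Malliavin derivatives by a solution of
\[
\alpha_r(t)=A\int_{r-2\tau}^{r+2\tau}e^{-\beta|t-s|}\alpha_r(s)\,ds+B,\qquad
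A\ge\frac{\|\partial_uF\|_\infty^2}{\beta(1-e^{-\beta\tau})},\quad B>0 .
\]
This majorant has to be nonnegative on the interval of integration. Evaluating the equation at its minimum gives $A(1-e^{-4\beta\tau})<\beta$, and hence $\|\partial_uF\|_\infty<\beta$. That is the range of the contraction principle.

Beyond this range the answer depends on the dimension. Theorem \ref{exist} gives, for $d=1$, a necessary and sufficient condition for existence, in the spirit of Massera's theorem \cite{Ma}. It implies the one-dimensional case of the statement in \cite{FZ}, with no bound on $F$ or $\partial_uF$ beyond non-resonant growth and local Lipschitz continuity, and with no trace class, continuity or non-degeneracy assumption on the noise. Theorem \ref{nonexist} shows that for every $d\ge2$ existence can fail with $F(t,x,u)$ and $\partial_uF$ bounded and only one unstable mode. In particular no argument that uses only these two bounds, as the one in \cite{FZ} does, can work for $d\ge2$.

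Our example depends on $x$. We neither prove nor disprove the statement of \cite{FZ} in the case that remains: $F$ independent of $x$, $d\ge2$, $\mu_1>0$ and $\|\partial_uF\|_\infty\ge\beta$.

The existence proof uses the zero number. This tool was applied to periodic equations by Brunovsk\'y, Pol\'a\v cik and Sandstede \cite{BPS}, to almost periodic ones by Shen and Yi \cite{SY}, and to two samples of an invariant measure by Slijep\v cevi\'c \cite{Sl}, who also proposed using it with random forcing. We combine it with the standard quantile argument for monotone random maps of the line \cite[Section 1.8]{Ar}. The counterexample realizes an obstruction of the kind found in \cite{OO}. Exact realization theorems such as \cite{Po} use gradient terms in the nonlinearity, which we do not have. We use instead a Newton-type iteration on shrinking time intervals, a time splitting familiar from Lebeau and Robbiano \cite{LR}. The last step adapts the counting of points of increase of a random walk; see Peres \cite{Pe}.

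\section{Forward-backward integral equations and existence}

Fix $\lambda\in\R$ with $\beta:=\min_k|\mu_k+\lambda|>0$. Put $A=\cL+\lambda$ and $f=F-\lambda u$. Let $P^\pm$ be the projections onto the positive and negative spectral subspaces of $A$, and set
\[
(\cG h)(t)=\int_{-\infty}^te^{(t-s)A}P^-h(s)\,ds-\int_t^\infty e^{(t-s)A}P^+h(s)\,ds .
\]
Define the Gaussian process $O=\sum_kO_k\phi_k$ by the same formula, with $h(s)\,ds$ replaced by $\sum_k\sigma_k(s)\phi_k\,dW^k(s)$. For $0<\alpha'<1-\alpha$, Condition (W) gives
\[
\sum_k(1+|\mu_k|)^{\alpha'}EO_k(t)^2\le C\int_0^\infty r^{-\alpha-\alpha'}e^{-\beta r}\,dr<\infty .
\]
By the usual estimates for stochastic convolutions \cite[Chapter 5]{DZ}, $O$ has continuous paths in $H$. If $d=1$, then $|\phi_k|\le C$ and $|\phi_k'|\le C(1+|\mu_k|)^{1/2}$, so the paths are continuous in $C_0(\bar D)$. Almost surely $O(t+\tau,\omega)=O(t,\theta_\tau\omega)$ for all $t$.

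A path $u$ is a mild solution of \eqref{spde} exactly when $z=u-O$ is a mild solution of
\begin{equation}\label{rpde}
z_t=Az+f(t,x,z+O).
\end{equation}
This is how solutions are understood when they are not adapted. The forward-backward integral equation of \cite{FZ} is the case $\lambda=0$ of
\begin{equation}\label{int}
Y=\cG f(\cdot,\cdot,Y)+O .
\end{equation}
The next condition, of the type introduced by Dolph \cite{Do}, replaces boundedness of $F$.

\medskip\noindent
{\bf Condition (N).} For some such $\lambda$ there are $\ell<\beta$ and $M$ with $|f(t,x,u)|\le\ell|u|+M$.

\medskip\noindent
We call $F$ \emph{locally Lipschitz} if it is bounded, and Lipschitz in $u$, uniformly on each set $\R\times D\times[-r,r]$.

\begin{thm}\label{exist}
{\rm(i)} Let $d=1$, let $F$ be locally Lipschitz, and consider solutions with continuous paths in $C_0(\bar D)$. Then \eqref{spde} has a random periodic solution if and only if it has a measurable solution $u$ on $[0,\infty)$ for which the random variables $\sup_{n\tau\le t\le(n+1)\tau}\|u(t)\|_\infty$, $n\ge0$, are tight.

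{\rm(ii)} Assume Condition (N) and one of the following:
\begin{itemize}
\item[\rm(a)] $d=1$ and $F$ is locally Lipschitz;
\item[\rm(b)] $\mu_1+\lambda<0$;
\item[\rm(c)] $f$ is $\ell$-Lipschitz in $u$.
\end{itemize}
Then there is a random periodic solution $Y$ that satisfies \eqref{int} and has $\sup_tE\|Y(t)\|_H^p<\infty$ for every $p<\infty$.
\end{thm}

The hypotheses of \cite{FZ} give (N) with $\lambda=\ell=0$. The inequality $\ell<\beta$ cannot be relaxed: for $F=-\mu_ku+\phi_k$ the $k$th mode of every solution drifts to infinity. Cases (b) and (c) use classical methods, and are included to show where a counterexample cannot lie.

Under (N), fix $\delta>0$ with $\ell<\beta-2\delta$ and write $|h|_{t,\delta}^2=\int_\R e^{-2\delta|s-t|}\|h(s)\|_H^2\,ds$. The variables $|O|_{t,\delta}$ have all moments, uniformly in $t$.

\begin{lem}\label{path}
Under Condition (N) there is a measurable family of solutions $z(\cdot,\omega)$ of $z=\cG f(z+O)$ with
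\begin{equation}\label{apriori}
\|z(t)\|_H\le C(1+|O|_{t,\delta}),\qquad t\in\R .
\end{equation}
If $d=1$, the same bound holds for $\|z(t)\|_\infty$.
\end{lem}

\begin{proof}
Young's inequality in each mode gives $|\cG h|_{t,\delta}\le(\beta-\delta)^{-1}|h|_{t,\delta}$, and likewise with $2\delta$. So for large $C_0$ the map $\mathcal Mz=\cG f(z+O)$ preserves the convex set
\[
\mathcal S(\omega)=\{z:\ |z|_{t,\delta}\le C_0(1+|O|_{t,\delta})\text{ for all }t\}.
\]
In the norm $|\cdot|_{0,2\delta}$ this set is closed and $\mathcal M$ is continuous. The image $\mathcal M\mathcal S$ has uniformly small tails in this norm. It is bounded in $L^2_{loc}(\R,H^2(D))\cap H^1_{loc}(\R,H)$, so it is relatively compact. Schauder's theorem gives a fixed point for almost every $\omega$. The fixed points form a set with measurable graph, so the measurable selection theorem applies. The bounds follow from the Cauchy--Schwarz inequality. For $d=1$ we use that the kernel of $\cG$ has norm at most $C(1+|t|^{-1/4})e^{-\beta|t|}$ from $L^2$ to $L^\infty$.
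\end{proof}

Let $d=1$ and $\mathcal C=C(\R,C_0(\bar D))$. Define $\Theta(\omega,z)=(\theta_\tau\omega,z(\tau+\cdot))$ on $\Omega\times\mathcal C$.

\begin{lem}\label{dirac}
Let $F$ be locally Lipschitz. Let $Q$ be an ergodic $\Theta$-invariant probability with first marginal $P$, carried by solutions of \eqref{rpde}. Then its conditional measures $Q_\omega$ are Dirac masses.
\end{lem}

\begin{proof}
We use Angenent's theorem \cite[Theorem C]{An}. If $w$ is a nontrivial solution of $w_t=\cL w+qw$ with Dirichlet conditions and bounded measurable $q$, then after the initial time the number of zeros of $w(t,\cdot)$ in $\bar D$ is finite and non-increasing. It drops strictly across any time at which there is a multiple zero, including one at an endpoint.

The shift maps $Q_\omega$ to $Q_{\theta_\tau\omega}$, so the measure $P(d\omega)Q_\omega(dz)Q_\omega(dz')$ is invariant. Under it, $w=z-z'$ solves a linear equation as above on every bounded time interval. The event $\{w(0)=0\}$ is contained in $\{w(\tau)=0\}$ and has the same measure. So almost surely either $w\equiv0$ or $w(t)\neq0$ for all $t$. In the second case the zero numbers of $w(n\tau)$ form a stationary non-increasing sequence, which must be constant. Hence $w_x(t,x_0)$ never vanishes, where $x_0$ is the left endpoint of $D$. This derivative is continuous in $t$. Thus $\sgn w_x(0,x_0)$ is shift invariant, and it is zero only when $z=z'$.

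It follows that $\Pi(\omega,z)=Q_\omega\{z':z'_x(0,x_0)\le z_x(0,x_0)\}$ is $\Theta$-invariant, and so constant. The distribution function of a real random variable, evaluated at that variable, has essential supremum $1$. Therefore $\Pi=1$. By symmetry $z_x(0,x_0)=z'_x(0,x_0)$ almost surely, and so $z=z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
(i) Necessity follows from stationarity. For sufficiency, extend $z=u-O$ to negative times by $z(0)$. Let $Q_N$ be the average of the laws of $\Theta^n(\omega,z(\omega))$ over $0\le n<N$. By the hypothesis and parabolic H\"older estimates, $(Q_N)$ is tight. Any limit point $Q$ is invariant and has marginal $P$. All $Q_N$ have this same marginal, so by Lusin's theorem the convergence extends to bounded functions that are measurable in $\omega$ and continuous in $z$. Apply this to the truncated defect in the mild form of \eqref{rpde} between two rational times. It shows that $Q$ is carried by solutions. Since $\theta_\tau$ is ergodic, almost every ergodic component of $Q$ satisfies the hypotheses of Lemma \ref{dirac}. Its conditional measures are $\delta_{Z(\omega)}$, and $Y=Z+O$ is a random periodic solution.

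(ii)(a) Apply this construction to the solution from Lemma \ref{path}. The bound \eqref{apriori} passes to $Q$ in the same way, and then to almost every ergodic component. It gives the moment bounds. It also shows that $\|Z(t)\|_H=O(e^{\delta|t|})$. So the boundary terms in the variation of constants formulas for $P^\pm Z$ vanish at $\pm\infty$, which gives \eqref{int}.

(b) Here $P^+=0$ and $\cG$ preserves positivity. Let $\bar z\ge0$ be the solution of $\bar z=\cG(\ell\bar z+\ell|O|+M)$ given by the Neumann series. For integers $n>\ell$ put $f_n(u)=\sup_{u'}(f(u')-n|u-u'|)$. These functions are $n$-Lipschitz, obey the bound in (N), and decrease to $f$ locally uniformly in $u$ for each $(t,x)$. Let $\cG_n$ be the operator $\cG$ for $A-n$. The map $z\mapsto\cG_n(f_n(z+O)+nz)$ preserves order and maps $[-\bar z,\bar z]$ into itself. Its iterates from $\bar z$ decrease to a solution $z_n$ of $z=\cG f_n(z+O)$ that dominates every subsolution in this interval. In particular $z_{n+1}\le z_n$. By dominated convergence $Z=\lim z_n$ solves $Z=\cG f(Z+O)$. Every step is measurable and commutes with the shift, and $\bar z$ satisfies \eqref{apriori}.

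(c) The map $\mathcal M$ is a contraction of $\mathcal S(\omega)$. Its fixed point is unique, so it commutes with the shift.
\end{proof}

\section{Non-existence in dimension two and higher}

\begin{thm}\label{nonexist}
For every $d\ge2$ there is an equation \eqref{spde} satisfying Conditions (L), (P) and (W) with the following properties.
\begin{itemize}
\item[\rm(i)] $\mu_1>0>\mu_2$, the function $\sigma_1$ is smooth, and $\sigma_k=0$ for $k\ge2$.
\item[\rm(ii)] $F$ is continuous on $\R\times\bar D\times\R$, and $F$ and $\partial_uF$ are bounded.
\item[\rm(iii)] There is no measurable $Y_0:\Omega\to H$ such that, almost surely, the solution starting from $Y_0(\omega)$ at time $0$ equals $Y_0(\theta_\tau\omega)$ at time $\tau$.
\end{itemize}
In particular there is no random periodic solution of period $\tau$.
\end{thm}

The model is the recursion $y_{n+1}=-y_n+\gamma_n$ on $[-\infty,\infty]$, with independent Gaussian $\gamma_n$. It has no stationary solution that is a function of the noise, because the two ends are exchanged at each step and the interior carries a random walk. Lemmas \ref{linear}--\ref{period} build a period map that exchanges two lines of functions exactly. These lines play the role of the ends. Lemmas \ref{persist} and \ref{none} exclude stationary orbits.

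We first work on the circle $\T=\R/2\pi\mathbb Z$, with
\begin{equation}\label{ctrl}
v_t=v_{xx}+G(t,x,v).
\end{equation}
A \emph{control} on a compact time interval is a real function $G$ that is $2\pi$-periodic in $x$ and $v$, vanishes at both ends of the interval, and is jointly continuous together with all its $v$-derivatives. Let $T_t$ be the heat semigroup and
\[
\zeta(t,x)=T_t(\sgn\cos)(x)=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2t}\cos(2k+1)x .
\]
For $t\ge1$ the series shows that $\zeta_x/\sin x$ is smooth and negative. With $\osc v=\max v-\min v$ we have
\begin{equation}\label{osc}
\osc T_6v\le\zeta(6,0)\osc v .
\end{equation}
Indeed, $v(\cdot)-v(x+y-\cdot)$ is odd about $(x+y)/2$ and bounded by $\osc v$. The maximum principle on a half circle bounds its heat evolution by a translate of $|\zeta|\osc v$.

We shall use a change of variables that produces gradient terms from bounded controls. Let $I(q)=\frac1{2\pi}\int_\T e^{q\cos w}dw$. The map $q\mapsto\sgn(q)\sqrt{\log I(q)}$ is a smooth diffeomorphism of $\R$; call its inverse $J$. Let $B(t,x)$ and $\tilde g(t,x,w)$ be smooth, periodic in $x$ and $w$, and zero near the ends of the time interval. Let $\chi_1(t)$ be a cutoff that vanishes near the ends and equals $1$ on the support of $B$. For $a>0$ with $a^2\ge2\sup|B|$, and $N>0$, put
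\begin{equation}\label{qb}
q=J\big(\chi_1\sqrt{a^2-B}\big),\qquad b=q\cos(w+Nt)-\log I(q)=q\cos(w+Nt)+B-a^2\chi_1^2 .
\end{equation}
The mean of $e^b$ in $w$ is $1$. So there is $\Phi(t,x,w)$ with $\Phi_w=e^b$ such that $\Phi-w$ is periodic in $w$ with mean zero. Near the ends of the interval, $\Phi=w$. Define a control by $G(t,x,\Phi)=\Phi_t-\Phi_{xx}+\Phi_w\tilde g$. For $v=\Phi(t,x,w(t,x))$ the chain rule gives
\begin{equation}\label{conj}
v_t-v_{xx}-G(t,x,v)=\Phi_w\,\big(w_t-w_{xx}-2b_xw_x-b_ww_x^2-\tilde g\big),
\end{equation}
where $b_x$ and $b_w$ are partial derivatives of $b(t,x,w)$.

In the next two lemmas $1\le t\le2$, $z=\kappa\zeta$ with $1\le\kappa\le4$, and $p=z_x$. Constants do not depend on $\kappa$. Put
\[
\cK=\partial_t-\partial_x^2-p^2\partial_w^2,\qquad \cK_\pm=\cK\mp2p\,\partial_x\partial_w .
\]
For a constant $\xi$ we have $(\partial_t-\partial_x^2)[R(t,x,\xi\pm z)]=(\cK_\pm R)(t,x,\xi\pm z)$.

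\begin{lem}\label{linear}
For smooth $f_\pm(t,x,w)$, periodic in $x$ and $w$, there are functions $R_\pm$ and $g$ of the same kind, and a function $B(t,x)$ periodic in $x$, such that
\[
\cK_\pm R_\pm=f_\pm+g\pm2pB_x .
\]
They depend linearly on $f_\pm$, with a loss of finitely many derivatives. The construction preserves supports in time, reality, and holomorphy in $w$ on horizontal strips.
\end{lem}

\begin{proof}
The function $p$ is odd in $x$, with simple zeros at $0$ and $\pi$ and no others. So a smooth function $k$ on $\T$ has the form $2pU_x$ with $U$ periodic if and only if the three functionals
\[
l_1(k)=k(0),\qquad l_2(k)=k(\pi),\qquad l_3(k)=\int_\T k^{\rm odd}/p
\]
vanish. We construct $e_i(t,x)$ such that $l_j(\cK(\psi e_i))=\psi\,\delta_{ij}$ for every $\psi(t,w)$. Note that
\[
\cK(\psi e)=\psi_te+\psi(e_t-e_{xx})-\psi_{ww}p^2e .
\]
The even functions $e_{1,2}=-\frac14\sin^2x\,(1\pm\cos x)$ have the required property. For $e_3$ take an odd function $e$ with
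\begin{equation}\label{e3}
\int e/p=0,\qquad\int ep=0,\qquad\int(ep_{xx}-e_{xx}p)/p^2=1 .
\end{equation}
Differentiating the first identity in $t$ and using $p_t=p_{xx}$ gives $\int(e_t-e_{xx})/p=1$, as needed. To solve \eqref{e3}, test the three functionals on functions vanishing near $0$ and $\pi$. Their densities are $1/p$, $p$ and $2p_{xx}/p^2-2p_x^2/p^3$. These have the distinct orders $x^{-1}$, $x$, $x^{-3}$ at $0$, so they are independent. Hence \eqref{e3} has smooth solutions locally in $t$, and a partition of unity in $t$ joins them. The solution scales linearly with $\kappa$.

Let $f=(f_+-f_-)/2$ and $R=\sum_il_i(f)e_i$. Then $\cK R-f=2pU_x$, where we normalize $U$ to have mean zero in $x$. Write $U=B+V_w$, where $B$ is the mean of $U$ in $w$ and $V$ is periodic with mean zero in $w$. Then
\[
R_\pm=V\pm R,\qquad g=\cK V-2pR_{xw}-(f_++f_-)/2
\]
solve the problem.
\end{proof}

\begin{lem}\label{steer}
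For all sufficiently small $\delta>0$ the following holds. Let $r_\pm(x,\xi)$ be continuous, $2\pi$-periodic in both variables and real for real $\xi$. Suppose they are holomorphic in $\xi$ and bounded by $\delta$ on $|\im\xi|<2$. Then there is a control $G$ on $[1,2]$ that, for both signs and every real $\xi$, steers
\[
\xi\pm z(1)+r_\pm(\cdot,\xi)\quad\text{exactly to}\quad\xi\pm z(2).
\]
It is holomorphic in $v$ and bounded by $\delta^{1/24}$ on $|\im v|<1$. For fixed $\delta$ it depends continuously on $r_\pm$, in the supremum norms.
\end{lem}

\begin{proof}
We describe one step. It takes place on $[t_0,t_0+h]$ and starts from residuals $r_\pm$ bounded by $\delta$ on $|\im\xi|<\rho$, where $1+h\le\rho\le2$. We assume $\delta\le h^C/C$ for a large constant $C$. Write $X\prec\delta^\nu$ if $X$, and those of its derivatives that we use, are bounded by $Ch^{-C}\delta^\nu$ for $t\ge t_0+h/4$ and $|\im w|<\rho-h/2$.

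Define $R^0_\pm$ by $R^0_\pm(t,x,\xi\pm z)=(T_{t-t_0}r_\pm(\cdot,\xi))(x)$. Then $\cK_\pm R^0_\pm=0$. By heat smoothing and Cauchy's estimates, $R^0_\pm\prec\delta$. Let the cutoff $\chi(t)$ pass from $1$ to $0$ in the middle third of the interval. Lemma \ref{linear} with $f_\pm=-\chi'R^0_\pm$ gives $R^1_\pm,g,B\prec\delta$, supported in that third, with
\[
\cK_\pm(\chi R^0_\pm+R^1_\pm)=g\pm2pB_x .
\]
Now use \eqref{qb} and \eqref{conj}, with $\chi_1$ supported in the middle half of the interval and
\[
a=\delta^{1/3},\qquad N=\delta^{-1/4},\qquad\tilde g=g-p^2b_w .
\]
Then $q\prec\delta^{1/3}$, $q_x\prec\delta^{2/3}$ and $b_x=B_x+q_x\cos(w+Nt)$. To account for the oscillating term, put
\[
R^2_\pm=\pm\sum_{j=\pm1}e^{ijNt}\Big(\frac1{ijN}-\frac{\cK_\pm}{(ijN)^2}\Big)\big(pq_xe^{ijw}\big).
\]
This function and its derivatives in $x$ and $w$ are $\prec\delta^{11/12}$, and
\[
\cK_\pm R^2_\pm\mp2pq_x\cos(w+Nt)\prec\delta^{2/3}N^{-2}=\delta^{7/6}.
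\]
For $|\im\xi|<\rho-h$ let
\[
w_\pm=\xi\pm z+(\chi R^0_\pm+R^1_\pm+R^2_\pm)(t,x,\xi\pm z).
\]
These functions start from the given data and end at $\xi\pm z(t_0+h)$. Up to an error $Ch^{-C}\delta^{7/6}$, we have $(\partial_t-\partial_x^2)w_\pm=(g\pm2pb_x)(t,x,\xi\pm z)$. On the other hand,
\[
2b_xw_x+b_ww_x^2+\tilde g=g+2b_xw_x+b_w(w_x^2-p^2).
\]
At $w=w_\pm$ this differs from $(g\pm2pb_x)(t,x,\xi\pm z)$ by at most $Ch^{-C}\delta^{1/3+11/12}$. By \eqref{conj}, the functions $\Phi(t,x,w_\pm)$ solve \eqref{ctrl} with a defect at most $Ch^{-C}\delta^{7/6}$. On the first quarter of the interval the defect is zero.

Since $\Phi-w$ and its $w$-derivative are $\prec\delta^{1/3}$, we can invert $\Phi$ on a slightly smaller strip. So $G$ is holomorphic on $|\im v|<\rho-3h/4$, and there
\[
|G|+|G_v|\le Ch^{-C}N\delta^{1/3}=Ch^{-C}\delta^{1/12}\le1 .
\]
By Gronwall's inequality the true solutions stay in this strip and within $Ch^{-C}\delta^{7/6}$ of $\Phi(t,x,w_\pm)$. They are holomorphic in $\xi$. Thus the residuals at time $t_0+h$ are bounded by $Ch^{-C}\delta^{7/6}$ on $|\im\xi|<\rho-h$.

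Iterate with $h_j=2^{-j}$, $\rho_1=2$, $\rho_{j+1}=\rho_j-h_j$, $\delta_1=\delta$ and $\delta_{j+1}=\delta_j^{9/8}$. For small $\delta$ the assumption of the step and the inequality $Ch_j^{-C}\le\delta_j^{-1/24}$ hold for all $j\ge1$, so the induction closes. The $j$th control is bounded by $\delta_j^{1/24}$. The concatenation is therefore a control on $[1,2]$, and the residuals at $t=2$ vanish. Each step is continuous in $r_\pm$ and the bounds are uniform, which gives the last assertion.
\end{proof}

For $v\in C(\T)$ put
\[
\xi(v)=\tfrac12\big(v(0)+v(\pi)\big),\qquad s(v)=\tfrac12\big(v(0)-v(\pi)\big).
\]
Let $\epsilon>0$ be small and $|\vartheta|\le1$. Let $\tilde v(x)$ be the value at time $1$ of the solution of
\[
\dot y=g_0(x,y):=\epsilon(\cos x\cos y+\vartheta\sin2y),\qquad y(0)=v(x).
\]
Since $g_0(\pi,y\mp\pi)=g_0(0,y)$, we have $s(\tilde v)=s(v)$ whenever $s(v)=\pm\pi/2$. In general $\xi(\tilde v)=\xi+\epsilon n_1+O(\epsilon^2)$ and $s(\tilde v)=s+\epsilon n_2+O(\epsilon^2)$, where
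\[
n_1=-\sin\xi\sin s+\vartheta\sin2\xi\cos2s,\qquad n_2=\cos\xi\cos s+\vartheta\cos2\xi\sin2s .
\]
These expansions also hold for complex $v$ with $|\im v|<4$. Define
\[
Q_0v=\xi(\tilde v)-s(\tilde v)\sgn\cos,\qquad
\mathcal U_R=\{v\in C^2(\T,\mathbb C):\|v_x\|_{C^1}<R+1,\ |\im v|<4\}.
\]

\begin{lem}\label{swap}
For any $R,\eta>0$ there are $t_*\in(0,1)$ and controls on $[0,t_*]$, indexed by $\vartheta$, whose solution maps $Q$ have the following properties. For real continuous $v$ we have $\osc Qv\le\osc v+1$. The map $Q$ extends holomorphically to $\mathcal U_R$, and there $\|Qv-Q_0v\|_{L^1}\le\eta$. It is continuous in $\vartheta$, uniformly on $\mathcal U_R$.
\end{lem}

\begin{proof}
All estimates below are uniform in $v\in\mathcal U_R$ and in $\vartheta$. Let $X_K$ be the time-one map of $\dot x=-K\sin2(x-\pi t)$. The variable $y=x-\pi t$ solves $\dot y=-\pi-K\sin2y$. So as $K\to\infty$, $X_K(x)$ tends to $\pi$ where $\cos x>0$, and to $0$ where $\cos x<0$. Fix $K$ with $\|\tilde v\circ X_K-Q_0v\|_{L^1}\le\eta/3$. Reversing and reparametrizing time, we see that $w\mapsto w\circ X_K$ is the time-one map of an equation $w_t=c(t,x)w_x$, where $c$ is smooth, has mean zero in $x$ and vanishes near $t=0,1$.

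We use two stages, each of length $h$. In the first the control is $h^{-1}\chi(t/h)g_0$, where $\chi\ge0$ is a bump function of integral $1$. It increases the oscillation by at most $4\epsilon$. By Gronwall's inequality its output is $\tilde v+O(h)$ in the supremum norm.

For the second stage choose $B$ with $2B_x=h^{-1}c(t/h,x)$. By the maximum principle, the linear equation $w_t=w_{xx}+2B_xw_x$ takes the output of the first stage to $\tilde v\circ X_K+O(h)$. Fix $h$ so that this error is at most $\eta/3$ in $L^1$. Now use the control of \eqref{conj} with $\tilde g=0$. Its solution map is that of
\[
w_t=w_{xx}+2B_xw_x+2q_x\cos(w+Nt)\,w_x-q\sin(w+Nt)\,w_x^2 .
\]
Constants are fixed by this map. So, by comparison in \eqref{ctrl}, it does not increase the oscillation.

It remains to let $N\to\infty$. The data of the second stage are bounded in $C^1$ modulo $2\pi$. Along the solution of the linear equation, the last two terms have the form $\sum_\pm e^{\pm iNt}k_\pm(t,x)$. Here $k_\pm$ have bounded derivatives of all orders, because $q$ vanishes near the initial time. Integrating by parts in time shows that their Duhamel integral is $O(1/N)$ in $C^1$. The two terms are locally Lipschitz from $C^1$ to $C^0$, uniformly in $N$, and the linear evolution has norm $O((t-t')^{-1/2})$ from $C^0$ to $C^1$. By the singular Gronwall inequality, for large $N$ the nonlinear solution exists, also for complex data, and is within $O(1/N)$ of the linear one. Fix $N$ large. Holomorphy in $v$ and continuity in $\vartheta$ follow from Picard iteration.
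\end{proof}

Put $Z=\zeta(6,\cdot)/\zeta(6,0)$, so that $\xi(Z)=0$ and $s(Z)=1$. The two lines mentioned above are $\R\pm\frac\pi2Z$. In the next lemma, and in Steps 1--3 of the proof of Lemma \ref{none}, norms are those of $C^2(\T)$ and constants do not depend on $\epsilon$, $\eta$, $R$ or $\vartheta$.

\begin{lem}\label{period}
For every small $\epsilon$ there are $\tau\in(6,7)$, $\Lambda\in(100,e^6)$, $\eta\in(0,\epsilon^2]$, $R>0$ and controls on $[0,\tau]$, indexed by $|\vartheta|\le1$ and zero on $[\tau-1,\tau]$, with the following properties. Let $\Psi$ be $\Lambda$ times the solution map, and let $\cB=\{v\in C^2(\T,\R):\|v_x\|_{C^1}\le R\}$.
\begin{itemize}
\item[\rm(i)] $\osc\Psi v\le(1-\eta)\osc v+C_0$ for all $v$, and $\Psi v\in\cB$ if $\osc v\le C_0/\eta$. Both lines lie in $\cB$.
\item[\rm(ii)] $\Psi(\xi\pm\frac\pi2Z)=\Lambda(\xi+g_\pm(\xi))\mp\frac\pi2Z$ for all real $\xi$, where $\|g_\pm\|_{C^1}\le C\epsilon$.
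\item[\rm(iii)] On $\cB$,
\[
\Psi v=\Lambda(\xi+\epsilon n_1)-\big((1-\eta)s+\epsilon n_2\big)Z+\mathcal E(v),
\]
where $\mathcal E$, $D\mathcal E$ and $D^2\mathcal E$ are bounded by $C\epsilon^2$. The maps $\Psi$ and $D\Psi$ are continuous in $\vartheta$, uniformly on $\cB$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\delta$ admissible in Lemma \ref{steer}, with $\delta^{1/24}\le\epsilon^2$. Put
\[
\eta=\delta/10,\qquad\Lambda=\frac{1-\eta}{\zeta(6,0)},\qquad z=\frac{\pi\zeta}{2(1-\eta)} .
\]
First apply the control of Lemma \ref{swap}. Then restart the clock and run for time $6$, with $G=0$ except for a control from Lemma \ref{steer} on $[1,2]$. The latter is bounded by $1$. So \eqref{osc} and Duhamel's formula give the first inequality in (i), and also $\|(\Psi v)_x\|_{C^1}\le C(1+\osc v)$. These constants do not depend on the $R$ used in Lemma \ref{swap}. We may therefore fix $R$ in advance so that (i) holds.

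We have $Q_0(\xi\pm\frac\pi2Z)=\xi'\mp\frac\pi2\sgn\cos$, with $\xi'=\xi+g_\pm(\xi)$. The function $g_\pm$ is periodic, holomorphic and $O(\epsilon)$ on $|\im\xi|<4$. So each family can be parametrized by $\xi'$ on $|\im\xi'|<2$. At time $1$ of the new clock it differs from $\xi'\mp z(1)$ by at most $\delta$. Lemma \ref{steer} supplies the control that steers it to $\xi'\mp z(2)$. Since $\Lambda z(6)=\frac\pi2Z$, this proves (ii).

By Cauchy's estimates, $T_1Q-T_1Q_0$ and its first two derivatives are $O(\eta)$ on $\cB$. The solution map on $[1,2]$ differs from $T_1$ by $O(\epsilon^2)$, again with two derivatives. Finally $\Lambda T_6Q_0v=\Lambda\xi(\tilde v)-(1-\eta)s(\tilde v)Z$. This proves (iii); the continuity in $\vartheta$ comes from the two lemmas.
\end{proof}

Next we need a persistence estimate for weakly dependent sums. The proof uses a martingale approximation and the weight from Doob's conditioning.

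\begin{lem}\label{persist}
Let $\gamma_0,\gamma_1,\dots$ be independent standard normal variables, and let $\cF_k=\sigma(\gamma_i:i<k)$. Let $\varphi_0,\varphi_1,\dots$ be bounded functions on the sequences of polynomial growth, with
\[
|\varphi_j(\gamma)-\varphi_j(\gamma')|\le\sum_i2^{-|i-j|}|\gamma_i-\gamma_i'| .
\]
Put $S_k=\sum_{j<k}\varphi_j$ and $m_i=\sum_j\big(E[\varphi_j|\cF_{i+1}]-E[\varphi_j|\cF_i]\big)$. Suppose that $ES_k$ is bounded and that $E[m_i^2|\cF_i]$ is bounded below by a positive constant. Then there are constants $K,c,C>0$, decreasing events $B_k\in\cF_k$ and events $A_k\subset B_k$ such that, for $k\ge1$,
\[
P(A_k)\ge ck^{-1/2},\qquad P(B_k)\le Ck^{-1/2},
\]
and on $A_k$ we have $\sum_{j=0}^ke^{S_j}\le K$ and $\sum_i2^{-i}|\gamma_i|\le K$.
\end{lem}

\begin{proof}
Let $X_k=1-\sum_{i<k}m_i$. This is a martingale. The Lipschitz bound gives $|m_i|\le3(1+|\gamma_i|)$ and
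\[
S_k\le-X_k+R_k,\qquad R_k:=C+2\sum_i2^{-|i-k|}|\gamma_i| .
\]
Let $\nu$ be the first $k$ with $X_k\le0$, and let $B_k=\{\nu>k\}$. There is $\lambda_0\in(0,1)$ such that
\begin{equation}\label{lap}
1+c\lambda^2\le E[e^{\lambda m_i}|\cF_i]\le3/2,\qquad0<\lambda\le\lambda_0 .
\end{equation}
Put $\pi_j=E[e^{-\lambda_0X_j};B_j]$. For any $r>0$,
\[
c\lambda_0^2\sum_{j<k}\pi_j\le Ee^{-\lambda_0X_{\nu\wedge k}}\le e^{\lambda_0r}+\sum_{j<k}E\big[e^{-\lambda_0X_j+\lambda_0m_j};B_j,\ m_j>r\big].
\]
For large $r$ the last sum is at most half of the left side. Hence $\sum_j\pi_j<\infty$ and $Ee^{-\lambda_0X_{\nu\wedge k}}\le C$. The same computation applies conditionally on $\cF_j$, on the event $B_j$. It bounds the overshoot below $0$, so optional stopping gives
\begin{equation}\label{stop}
X_j\le E[X_k1_{B_k}|\cF_j]\le X_j+C\quad\text{on }B_j,\qquad j\le k .
\end{equation}

By \eqref{lap}, $(1+c\lambda^2)^{-k}e^{-\lambda X_k}$ is a submartingale. Stop it at $\nu\wedge k$ and use $e^{\lambda x}\le1+(\lambda/\lambda_0)e^{\lambda_0x}$. This gives
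\[
e^{-\lambda}\le(1+c\lambda^2)^{-k}P(B_k)+1-P(B_k)+C\lambda .
\]
With $\lambda=\lambda_0k^{-1/2}$ we obtain $P(B_k)\le Ck^{-1/2}$. Consequently
\begin{equation}\label{second}
E[X_k^2;B_k]\le1+CE(\nu\wedge k)\le C\sqrt k .
\end{equation}

Let $\Sigma_k=\sum_{j\le k}e^{-X_j+R_j}$. By Jensen's inequality, $e^{R_j}\le C\sum_i2^{-|i-j|}e^{6|\gamma_i|}$. For $j\le k$ put $t_{ij}=E[X_ke^{-X_j+6|\gamma_i|};B_k]$. If $j\le i<k$, apply \eqref{stop} at time $i+1$, integrate out $\gamma_i$, and apply \eqref{stop} at time $j$. This gives $t_{ij}\le C\pi_j$. The same bound holds for $i\ge k$, by independence. If $i<j$, then \eqref{stop} and \eqref{lap} give
\[
t_{ij}\le CE[e^{-\lambda_0X_j+6|\gamma_i|};B_i]\le C(3/2)^{j-i}\pi_i .
\]
Summing, we find $E[X_k\Sigma_k;B_k]\le K/2$ with $K$ independent of $k$.

Let $A_k=B_k\cap\{\Sigma_k\le K\}$. Since $E[X_k;B_k]\ge1$, we get $E[X_k;A_k]\ge1/2$. The Cauchy--Schwarz inequality and \eqref{second} give $P(A_k)\ge ck^{-1/2}$. The two bounds on $A_k$ follow from $S_j\le R_j-X_j$ and $R_0\le e^{R_0-1}\le\Sigma_k$.
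\end{proof}

\begin{lem}\label{none}
For small $\epsilon$ there is a $\vartheta$ with the following property. Let $\gamma_n=\gamma_0\circ\theta_{n\tau}$ be independent standard normal variables. Then no sequence $v_n=v_0\circ\theta_{n\tau}$ of random elements of $C(\T)$ satisfies
\begin{equation}\label{rec}
v_{n+1}=\Psi v_n-\Lambda\gamma_n,\qquad n\in\mathbb Z .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a linear estimate.} Let $Lv=\Lambda\xi(v)-s(v)Z$. Then $\|D\Psi-L\|\le C\epsilon$ on $\cB$. Fix $n$, and for $\rho\in\{2,4\}$ put $\|\Delta\|_\rho=\sup_k\rho^{-|k-n|}\|\Delta_k\|$. Suppose $\|L_k-L\|\le C\epsilon$ and $\|f\|_\rho<\infty$. Then the recursion $\Delta_{k+1}=L_k\Delta_k+f_k$ has exactly one solution of finite norm with a prescribed value of $s(\Delta_n)$, and
\begin{equation}\label{lin}
\|\Delta\|_\rho\le C\big(|s(\Delta_n)|+\|f\|_\rho\big).
\end{equation}
To see this for $L_k=L$, note that $\xi(\Delta_k)=-\sum_{j\ge k}\Lambda^{k-j-1}\xi(f_j)$. The component $s$ is found by recursion from $n$ in both directions. The component $\Delta_k-\xi(\Delta_k)-s(\Delta_k)Z$ equals that of $f_{k-1}$. The general case follows by a Neumann series.

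\emph{Step 2: the orbits on the lines, and the choice of $\vartheta$.} For a sequence $\gamma$ of polynomial growth put $\bar\xi_n=\sum_{k\ge0}\Lambda^{-k}\gamma_{n+k}$. By Lemma \ref{period}(ii) and the contraction principle, \eqref{rec} has solutions
\[
b_n^\pm=(\bar\xi_n+y_n^\pm)\pm(-1)^n\tfrac\pi2Z,\qquad
y_n^\pm=-\sum_{k\ge0}\Lambda^{-k}g_{\pm(-1)^{n+k}}(\bar\xi_{n+k}+y^\pm_{n+k})=O(\epsilon).
\]
Let $(e_k)$ be the solution from Step 1 with $L_k=D\Psi(b_k^\pm)$, $f=0$, $\rho=2$ and $s(e_n)=1$. Define $\varphi_n^\pm=\log(-s(e_{n+1}))$. Since $\partial_\xi n_2=0$ on the lines,
\[
e^{\varphi_n^\pm}=1-\eta+\epsilon\,\partial_sn_2(b_n^\pm)-s\big(D\mathcal E(b_n^\pm)e_n\big).
\]
Replace $\gamma$ by $\gamma'$, and put $\Gamma_n=\sum_i2^{-|i-n|}|\gamma_i-\gamma_i'|$. Note that $\Gamma_k\le2^{|k-n|}\Gamma_n$. Then $\bar\xi_k$ changes by at most $\Gamma_k$, while $y_k^\pm$ and $L_k$ change by at most $C\epsilon\Gamma_k$. By \eqref{lin} with $\rho=4$, the vector $e_n$ changes by at most $C\epsilon\Gamma_n$. Hence
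\begin{equation}\label{phi}
\begin{gathered}
\varphi_n^\pm=\mp(-1)^n\epsilon\cos\bar\xi_n-2\epsilon\vartheta\cos2\bar\xi_n+\psi_n^\pm,\\
|\psi_n^\pm|\le C\epsilon^2,\qquad|\psi_n^\pm(\gamma)-\psi_n^\pm(\gamma')|\le C\epsilon^2\Gamma_n .
\end{gathered}
\end{equation}
A shift by one step exchanges $b^+$ and $b^-$. So $E(\varphi_n^\pm+\varphi_{n+1}^\pm)$ depends neither on $n$ nor on the sign. It is continuous in $\vartheta$ by \eqref{lin} and Lemma \ref{period}(iii). It equals $-4\epsilon\vartheta E\cos2\bar\xi_0+O(\epsilon^2)$, and $E\cos2\bar\xi_0\ge e^{-3}$. We can therefore fix $\vartheta=O(\epsilon)$ such that
\begin{equation}\label{zero}
E(\varphi_n^\pm+\varphi_{n+1}^\pm)=0 .
\end{equation}
From now on the term with $\vartheta$ in \eqref{phi} is included in $\psi_n^\pm$.

\emph{Step 3: properties of a stationary orbit.} Suppose that $(v_n)$ exists. By stationarity and Lemma \ref{period}(i), $v_n\in\cB$. The stationary sequence $y_n=\xi(v_n)-\bar\xi_n$ satisfies $y_n=\Lambda^{-1}y_{n+1}+O(\epsilon)$, so $y_n=O(\epsilon)$. Thus $\Delta=v-b^\pm$ is bounded. Since $\cB$ is convex, $\Delta$ solves a recursion as in Step 1 with $f=0$. Put
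\[
p_n=(-1)^ns(v_n),\qquad d_n^\pm=\pi/2\mp p_n .
\]
By \eqref{lin}, $\|\Delta\|_2\le C|d_n^\pm|$, and so $d_{n+1}^\pm=(1+O(\epsilon))d_n^\pm$. In particular the sign of $d_n^\pm$ does not depend on $n$. The disjoint events $\{d_0^+\le0\}$ and $\{d_0^-\le0\}$ are then exchanged by $\theta_\tau$. Since $\theta_{2\tau}$ is ergodic, both are null. So $|p_n|<\pi/2$.

The sequence $\Delta-s(\Delta_n)e$ solves the recursion with $L_k=D\Psi(b_k^\pm)$ and $f_k=O(\|\Delta_k\|^2)$. By \eqref{lin} with $\rho=4$, we get $d_{n+1}^\pm=e^{\varphi_n^\pm}d_n^\pm+O((d_n^\pm)^2)$. Therefore
\begin{equation}\label{recip}
\frac1{d^+_{n+1}}\ge\frac{e^{-\varphi^+_n}}{d^+_n}-C_1,\qquad
\frac1{d^-_n}\ge\frac{e^{\varphi^-_n}}{d^-_{n+1}}-C_1,\qquad d^+_{n+1}\le2d^+_n .
\end{equation}
The function $s(\Psi v)+s+\epsilon\cos\xi\cos s$ vanishes on both lines, and its derivative is $O(\epsilon^2)$ on $\cB$. Its value at $v_n$ is thus $O(\epsilon^2\min_\pm d_n^\pm)=O(\epsilon^2\cos p_n)$. It follows that
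\begin{equation}\label{push}
(-1)^n\cos\bar\xi_n\ge\tfrac12\quad\Longrightarrow\quad p_{n+1}\ge p_n+\tfrac\epsilon4\cos p_n .
\end{equation}
The sequence $d_n=\min_\pm d_n^\pm=\pi/2-|s(v_n)|$ is positive, stationary and ergodic. Fix $\delta_0>0$ with $P(d_0>\delta_0)>0$. For every fixed $\ell$, the ergodic theorem shows that almost surely
\begin{equation}\label{erg}
\text{for all large $n$, both $[0,n]$ and $[n+\ell,2n+\ell]$ contain a $j$ with $d_j>\delta_0$.}
\end{equation}

\emph{Step 4: long stays near a line.} From here on, constants may depend on $\epsilon$. We apply Lemma \ref{persist} twice. In the forward application $\varphi_j=\varphi_j^+$, with $\gamma_i$ set to zero for $i<0$. In the backward application $\varphi_j=-\varphi^-_{-1-j}$, with $\gamma_i$ set to zero for $i\ge0$, and the variables are ordered as $\gamma_{-1},\gamma_{-2},\dots$.

The Lipschitz bound and the boundedness of $ES_k$ follow from \eqref{phi} and \eqref{zero}. Given $\cF_i$, the increment $m_i$ is a function of one standard normal variable $\gamma$. By \eqref{phi} it is the sum of a term $\pm\epsilon c'\cos(\gamma+a)$, with $c'\ge1/2$ and $a$ measurable for $\cF_i$, and a function with Lipschitz constant at most $\epsilon/(\Lambda-1)+O(\epsilon^2)$. The standard deviation of $\cos(\gamma+a)$ exceeds $2/5$ for every $a$. That of a Lipschitz function of $\gamma$ is at most its Lipschitz constant. So $E[m_i^2|\cF_i]\ge\epsilon^2/100$.

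Denote the resulting events, translated by an even integer $n$, by $A_k^\pm(n)\subset B_k^\pm(n)$. Use a common constant $K$. For even $n\ge2$ and an even $\ell$ to be chosen, put
\[
E_n=A_n^-(n)\cap\big\{|\gamma_i-\pi1_{\{i\text{ odd}\}}|\le\tfrac14\text{ for }n\le i<n+\ell\big\}\cap A_n^+(n+\ell).
\]
On $E_n$ the sums $\sum_{i<n+\ell}2^{i-n-\ell}|\gamma_i|$ and $\sum_{i\ge n}2^{n-i}|\gamma_i|$ are at most $K+8$. So restoring the variables that were set to zero changes the partial sums by a bounded amount. Hence there is $K'$, independent of $\ell$, such that on $E_n$
\[
\sum_{k=0}^n\exp\Big(\sum_{j=0}^{k-1}\varphi^+_{n+\ell+j}\Big)\le K',\qquad
\sum_{k=0}^n\exp\Big(-\sum_{j=1}^k\varphi^-_{n-j}\Big)\le K' .
\]
Put $\delta_1=[K'(C_1+1/\delta_0)]^{-1}$. Iterating \eqref{recip} gives two implications on $E_n$:
\begin{itemize}
\item if $d_n^-\le\delta_1$, then $d_j^-\le\delta_0$ for all $j\in[0,n]$;
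\item if $d_{n+\ell}^+\le\delta_1$, then $d_j^+\le\delta_0$ for all $j\in[n+\ell,2n+\ell]$.
\end{itemize}

Choose $\ell_0$ with $K\Lambda^{-\ell_0}\le1/2$. On $E_n$ we have $|\bar\xi_j-\pi1_{\{j\text{ odd}\}}|\le1$ for $n\le j<n+\ell-\ell_0$, so \eqref{push} applies at these times. We can therefore fix $\ell$ so large that $d_n^->\delta_1$ forces $d^+_{n+\ell-\ell_0}\le2^{-\ell_0}\delta_1$, and then $d^+_{n+\ell}\le\delta_1$. So on $E_n$ at least one of the two implications applies. By \eqref{erg}, almost surely only finitely many $E_n$ occur.

\emph{Step 5: the contradiction.} The three events defining $E_n$ are independent, so $c/n\le P(E_n)\le C/n$. Let $n'\ge n+2\ell+2$ and $k=(n'-n-\ell)/2$. Then
\[
E_n\cap E_{n'}\subset B_n^-(n)\cap B^+_{k\wedge n}(n+\ell)\cap B_k^-(n')\cap B^+_{n'}(n'+\ell).
\]
These four events depend on disjoint blocks of the $\gamma_i$. Hence
\[
P(E_n\cap E_{n'})\le C\big(nn'k\,(k\wedge n)\big)^{-1/2}\le\frac C{n(n'-n)} .
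\]
Thus $\sum_{n\le N}P(E_n)\ge c\log N$, while $\sum_{n,n'\le N}P(E_n\cap E_{n'})\le C\log^2N$. The Kochen--Stone lemma \cite{KS} states that, when $\sum P(E_n)=\infty$, the probability that infinitely many $E_n$ occur is at least
\[
\limsup_N\Big(\sum_{n\le N}P(E_n)\Big)^2\Big/\sum_{n,n'\le N}P(E_n\cap E_{n'}).
\]
This is positive, which contradicts Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Take $\tau$, $\Lambda$ and $G$ from Lemma \ref{period}, with $\epsilon$ and $\vartheta$ from Lemma \ref{none}. Put $\mu=\tau^{-1}\log\Lambda\in(0,1)$. Let $U$ be the unit ball of $\R^{d-1}$. The map
\[
(x,y)\mapsto\big(\sqrt{2y_1+4}\,\cos x,\ \sqrt{2y_1+4}\,\sin x,\ y_2,\dots,y_{d-1}\big)
\]
is a volume preserving diffeomorphism of $\T\times\bar U$ onto the closure of a smooth bounded domain $D\subset\R^d$. We use $(x,y)$ as coordinates on $D$. Let $\nu_1<\nu_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta_y$ on $U$. For large $\kappa$ put
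\[
\cL=\partial_x^2+\kappa(\Delta_y+\nu_1)+\mu .
\]
Because volume is preserved, $\cL$ has divergence form on $D$ and satisfies Condition (L). Its eigenvalues are $\mu-n^2-\kappa(\nu_j-\nu_1)$, so $\mu_1=\mu>0>\mu_2$. The first eigenfunction $\phi_1=\phi_1(y)>0$ does not depend on $\kappa$.

For $0\le t\le\tau$ define
\[
F(t,x,y,u)=e^{\mu t}\phi_1(y)\,G\big(t,x,e^{-\mu t}u/\phi_1(y)\big).
\]
Set $F=0$ on $\partial D$, and extend it periodically in $t$. Then $F$ is continuous and bounded, and $|\partial_uF|\le\sup|G_v|$. Choose a smooth periodic $\sigma_1$, supported in $(\tau-1,\tau)$ modulo $\tau$, such that
\[
\gamma_0=-\int_0^\tau e^{-\mu t}\sigma_1(t)\,dW^1(t)
\]
has variance $1$. This gives (i) and (ii).

The subspace $H_0=\{\phi_1(y)v(x):v\in L^2(\T)\}$ contains the noise, reduces $\cL$ and is preserved by $F$. On its orthogonal complement, $\cL\le\mu-\kappa(\nu_2-\nu_1)$. The component of $F(t,u)$ orthogonal to $H_0$ has norm at most $\sup|G_v|\,\|u^\perp\|$. So for large $\kappa$ every solution satisfies $\|u^\perp(\tau)\|\le\frac12\|u^\perp(0)\|$.

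Suppose that $Y_0$ as in (iii) exists. By stationarity $Y_0^\perp=0$, so $Y_0=\phi_1v_0$. On $H_0$ the substitution $u=e^{\mu t}\phi_1v$ turns \eqref{spde} into \eqref{ctrl} with the added noise $e^{-\mu t}\sigma_1\,dW^1$. This noise is constant in $x$ and acts only while $G=0$. Hence the functions $v_n=v_0\circ\theta_{n\tau}$ satisfy \eqref{rec}, and they are smooth by parabolic regularity. This contradicts Lemma \ref{none}.
\end{proof}

The orbits $b^\pm$ give random periodic solutions of period $2\tau$ of the same equation. These are bounded in probability, so the criterion of Theorem \ref{exist}(i) also fails in every dimension $d\ge2$. By Theorem \ref{exist}(ii), an example with bounded Lipschitz $F$ and hyperbolic $\cL$ needs at least two space dimensions and at least one unstable mode. Theorem \ref{nonexist} attains both bounds.

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
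\bibitem{Ar} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{BPS} P. Brunovsk\'y, P. Pol\'a\v cik and B. Sandstede, Convergence in general periodic parabolic equations in one space dimension, Nonlinear Anal. 18 (1992), 209--215.
\bibitem{Ch} I. Chueshov, \emph{Monotone Random Systems: Theory and Applications}, Lecture Notes in Math. 1779, Springer, 2002.
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.
\bibitem{Do} C. L. Dolph, Nonlinear integral equations of the Hammerstein type, Trans. Amer. Math. Soc. 66 (1949), 289--307.
\bibitem{FWZ} C. Feng, Y. Wu and H. Zhao, Anticipating random periodic solutions, I and II, arXiv:1502.00567 and arXiv:1803.00503.
\bibitem{FZ} C. Feng and H. Zhao, Random periodic solutions of SPDEs via integral equations and Wiener-Sobolev compact embedding, J. Funct. Anal. 262 (2012), 4377--4422; arXiv:1502.03091.
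\bibitem{FZZ} C. Feng, H. Zhao and B. Zhou, Pathwise random periodic solutions of stochastic differential equations, J. Differential Equations 251 (2011), 119--149.
\bibitem{KS} S. Kochen and C. Stone, A note on the Borel--Cantelli lemma, Illinois J. Math. 8 (1964), 248--251.
\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{Ma} J. L. Massera, The existence of periodic solutions of systems of differential equations, Duke Math. J. 17 (1950), 457--475.
\bibitem{OO} G. Ochs and V. I. Oseledets, Topological fixed point theorems do not hold for random dynamical systems, J. Dynam. Differential Equations 11 (1999), 583--593.
\bibitem{Pe} Y. Peres, Points of increase for random walks, Israel J. Math. 95 (1996), 341--347.
\bibitem{Po} P. Pol\'a\v cik, Imbedding of any vector field in a scalar semilinear parabolic equation, Proc. Amer. Math. Soc. 115 (1992), 1001--1008.
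\bibitem{SY} W. Shen and Y. Yi, Dynamics of almost periodic scalar parabolic equations, J. Differential Equations 122 (1995), 114--136.
\bibitem{Sl} S. Slijep\v cevi\'c, Ergodic attractors and almost-everywhere asymptotics of scalar semilinear parabolic differential equations, arXiv:1608.05540.
\bibitem{Wa} B. Wang, Existence, stability and bifurcation of random complete and periodic solutions of stochastic parabolic equations, arXiv:1304.4884.
\bibitem{ZZ} H. Zhao and Z.-H. Zheng, Random periodic solutions of random dynamical systems, J. Differential Equations 246 (2009), 2020--2038.
\end{thebibliography}

\end{document}
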